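\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[General weights for spherical maximal functions]{General weights and testing conditions for spherical maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of characterizing the weights $w$ for which a spherical maximal operator is bounded on $L^p(w)$. Let $d\ge3$ and $p>2$. For every dilation set, an infinite hierarchy of iterated Sawyer conditions describes these weights within $A_p$, up to endpoints. No finite part of the hierarchy does so, even if one tests on all semialgebraic sets, and the whole hierarchy fails at the endpoint. In particular, testing on balls, annuli and plates cannot characterize the weights. Sawyer's condition on all semialgebraic sets is also insufficient for the circular maximal operator, for every $p>2$.
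\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the rotation invariant probability measure on $S^{d-1}$, $d\ge2$. A nonempty set $\cE\subset(0,\infty)$ determines the maximal operator
\[
M_\cE f(x)=\sup_{t\in\cE}|A_tf(x)|,\qquad A_tf(x)=\int f(x+t\omega)\,d\sigma(\omega).
\]
Estimates for $M_\cE$ are understood as uniform estimates over the finite subsets of $\cE$. We write $M=M_{(0,\infty)}$. By the theorems of Stein \cite{Stein} and Bourgain \cite{Bourgain}, $M$ is bounded on $L^p(\R^d)$ exactly for $p>\frac d{d-1}$. The critical exponent for general $\cE$ was found in \cite{SWW}.

The weighted theory goes back to Duoandikoetxea and Vega \cite{DV} and Duoandikoetxea and Seijo \cite{DS}. For the weights $|x|^\alpha$, Fraccaroli, Roos and Seeger \cite{FRS} determined the range of boundedness for every $\cE$, up to endpoints; see \cite{FLLRS} for endpoint results. In \cite{FRS} and \cite[Problem 4.1]{RS} it is asked for which general weights $w$ the operator $M_\cE$ is bounded on $L^p(w)$. Both papers note that this is not known for any $\cE$.

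For the Hardy--Littlewood maximal operator and for fractional integrals such questions are answered by testing on cubes \cite{Muck,Saw1,Saw2}. The necessary conditions in \cite{DV,DS,FRS} are of the same kind, with balls, annuli, plates and thin caps in place of cubes, and for power weights they are sufficient up to endpoints. One may therefore expect a theorem of Muckenhoupt--Sawyer type with a suitably enlarged family of shapes. We show that there is no such theorem, and we determine what testing can achieve.

Fix $2<p<\infty$ and a weight $w$. Put $w'=w^{1-p'}$ and $\|f\|=\|f\|_{L^p(w)}$. Let $\cF$ be a family of nonnegative functions. We say that $w$ passes \emph{Sawyer's test} on $\cF$ if
\begin{equation}\label{eq:sawyer}
\|M_\cE f\|\le C\|f\|\qquad\text{for all }f\in\cF .
\end{equation}

We also allow dual and iterated tests. A \emph{linearization} is an operator $Tf(x)=A_{\tau(x)}f(x)$, where $\tau$ is measurable and has finite range. Let $\fL(\cE)$ consist of the linearizations for which this range lies in $\cE\cap[R,2R]$ for some $R>0$. Let $T^\dagger g=w^{-1}T^*(wg)$ be the adjoint with respect to $w\,dx$, and for $f\ge0$ set
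\[
T^\sharp f=\big(T^\dagger f^{p-1}\big)^{1/(p-1)} .
\]
By duality, $T$ is bounded on $L^p(w)$ if and only if $T^\sharp$ is. We say that $w$ passes the \emph{test of order $n$} on $\cF$ if there is a constant $C$ such that
\begin{equation}\label{eq:ordern}
\|Wf\|\le C\|f\|
\end{equation}
for all $f\in\cF$, all $T\in\fL(\cE)$, and all alternating compositions $W$ of at most $n$ factors $T$ and $T^\sharp$. For $n=1$ and the functions $w'\one_Q$, $\one_Q$, with $Q$ a cube, this contains the two conditions of \cite{Saw2}. All these tests are necessary for the boundedness of $M_\cE$ on $L^p(w)$.

A set $\Omega\subset\R^d$ is \emph{semialgebraic of complexity at most $D$} if it is a Boolean combination of at most $D$ sets $\{P>0\}$, where the $P$ are polynomials of degree at most $D$. Let $\cF_D(w)$ be the family of all functions $\psi(w)\one_\Omega$, where $\Omega$ is such a set and $\psi\ge0$ is any Borel function. For large $D$ this family contains $\one_\Omega$ and $w'\one_\Omega$ for all the shapes mentioned above, and also their restrictions to level sets of $w$.

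\begin{thm}\label{thm:main}
Let $d\ge3$ and $2<p<\infty$, and let $\cE\subset(0,\infty)$ be nonempty.

\textup{(i)} For every $\theta\in(0,1)$ there is an $n$ with the following property. If $w\in A_p$ passes the test of order $n$ on the functions $w'\one_Q$, $Q$ a cube, then $M_\cE$ is bounded on $L^p(w^\theta)$.

\textup{(ii)} For every $n$ there are $w\in A_p$ and $\theta\in(0,1)$ such that $w$ passes Sawyer's test and the test of order $n$ on $\cF_D(w)$ for every $D$, but $M_\cE$ is unbounded on $L^p(w^\theta)$ and on $L^p(w)$.

\textup{(iii)} There is a weight $w\in A_p$ which passes Sawyer's test and the tests of all orders on $\cF_D(w)$ for every $D$, but for which $M_\cE$ is unbounded on $L^p(w)$.
\end{thm}

By interpolation, boundedness on $L^p(w)$ implies boundedness on $L^p(w^\theta)$ for $0<\theta<1$. So (i) is a characterization up to endpoints: for $w\in A_p$, the operator $M_\cE$ is bounded on $L^p(w^\theta)$ for all $\theta\in(0,1)$ if and only if all these weights pass the tests of all orders on cubes. Parts (ii) and (iii) say that the infinitely many tests and the loss of the endpoint are both unavoidable. The hypothesis $w\in A_p$ is necessary when $\cE$ meets every interval $[R,2R]$, because $A_t^2$ dominates a multiple of the average over a ball of radius $t$.

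Up to a dilation, the weight in (ii) does not depend on $\cE$. It passes the tests for the full set of radii, and yet the single convolution operator $A_1$ is unbounded.

Part (i) holds also for $d=2$. In the plane we have the following negative result, in the whole range of Bourgain's theorem.

\begin{thm}\label{thm:plane}
Let $d=2$ and $2<p<\infty$. There are $w\in A_p$ and $\theta\in(0,1)$ such that
\[
\int M(w'\one_\Omega)^p\,w\le C_D\int_\Omega w'
\]
for every $D$ and every semialgebraic set $\Omega$ of complexity at most $D$, but $M$ is unbounded on $L^p(w^\theta)$ and on $L^p(w)$.
\end{thm}

The earlier results on general weights are sufficient conditions. They come from interpolation \cite{DV,CGG} or from sparse domination \cite{Lacey,BFP}. Part (i) of Theorem \ref{thm:main} has a short proof, which combines the monotonicity behind Boyd's power method \cite{Boyd} with $L^p$ improving estimates. The main work is in the negative statements.

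The starting point for these is the weight $|x|^{1-d}$, which is critical for the interaction between a small ball and a thin spherical shell. Making $w'$ mildly singular on pieces of the shell gives enough room to encode a point--line incidence matrix in the weight. We use the grid of Elekes \cite{Elekes}, whose incidence matrix has a much larger norm than any submatrix with few rows or few columns. We then surround its points and lines by decoys, which carry the same weight but have no incidences. A semialgebraic set cannot separate the grid from the decoys. In the plane we use a projective image of the grid, which is a variant of Wolff's example of a Furstenberg set \cite{Wolff}.

The weights are defined in \S\ref{sec:examples}. Unboundedness is proved in \S\ref{sec:lower}. The testing conditions and part (i) are proved in \S\ref{sec:upper}.

\subsection*{Remaining problems}
We do not treat $p\le2$. In the plane our negative result covers neither general dilation sets nor dual tests. The theorems also do not exclude conditions of a different nature, such as capacitary conditions which involve all measurable sets.

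\subsection*{Notation}
Constants in $\lesssim$ and $\approx$ may depend on $d,p,n,D$ and on fixed exponents, but never on the large integer $k$ introduced below. We write $a\lessapprox b$ for $a\lesssim(\log k)^Cb$. Unweighted norms are denoted by $\|\cdot\|_p$, and $\|T\|$ is the operator norm on $L^p(w)$. We let $\bB=\{|x|\le\frac14\}$. For $x\in\R^d$ we put $x^\circ=x-x_2e_2$, and we identify $e_2^\perp$ with $\R^{d-1}$.

\section{Preliminaries}

\subsection{From one scale to all scales}
Let $P_j$ be Littlewood--Paley projections. Since $p>2$, there are $c>0$ and $p_1<p<p_2$ such that
\begin{equation}\label{eq:known}
\|M_{[1,2]}P_jf\|_p\lesssim2^{-cj}\|f\|_p\quad(j\ge1),\qquad
\|M_{[1,2]}f\|_{p_2}+\|M_{[1,2]}f\|_{p}\lesssim\|f\|_{p_1};
\end{equation}
see \cite{Stein,Bourgain,MSS,SS}.

\begin{lemma}\label{lem:global}
Let $w\in A_p$, and suppose that $\|T\|\le C$ for all $T\in\fL(\cE)$. Then $M_\cE$ is bounded on $L^p(w^\theta)$ for $0<\theta<1$. The norm is controlled by $C$, $[w]_{A_p}$, $\theta$, $p$ and $d$.
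\end{lemma}

\begin{proof}
Let $\cE_l=\cE\cap[2^{-l},2^{1-l}]$, and let $M_{\mathrm{HL}}$ be the Hardy--Littlewood operator. Then
\[
M_\cE f\lesssim M_{\mathrm{HL}}f+\sum_{j\ge1}\Big(\sum_l(M_{\cE_l}P_{j+l}f)^p\Big)^{1/p}.
\]
Write $P_j=\widetilde P_jP_j$ with slightly wider projections $\widetilde P_j$. The operator $M_{\cE_l}\widetilde P_{j+l}$ has norm $O(1)$ on $L^p(w)$ and $O(2^{-cj})$ on $L^p$. By interpolation with change of measure \cite{SW}, its norm on $L^p(w^\theta)$ is $O(2^{-c(1-\theta)j})$. Finally, $\sum_l\|P_lf\|^p_{L^p(w^\theta)}\lesssim\|f\|^p_{L^p(w^\theta)}$ by the weighted Littlewood--Paley inequality \cite{Kurtz}, since $p\ge2$.
\end{proof}

\subsection{Intersections of spheres}\label{sec:L2}
Let $d\ge3$. The next lemma is a localized form of the standard $L^2$ argument for spheres; compare \cite{Mitsis}.

Let $x\ne x'$, $t,t'\approx1$ and $0<h\le1$. The set
\[
\Sigma=\{\omega\in S^{d-1}:\ \big||x+t\omega-x'|-t'\big|\le h\}
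\]
lies in a slab of width $O(h/|x-x'|)$ with normal $e=(x-x')/|x-x'|$. Hence
\begin{equation}\label{eq:int1}
\sigma(\Sigma)\lesssim h/|x-x'| .
\end{equation}
Now let $x,x'\in\bB$ and $0<\delta\le10^{-2}$, and let $z_0$ be a unit vector orthogonal to $e_2$. Put $\xi(x)=x_2/|z_0-x|$. We claim that
\begin{equation}\label{eq:int2}
\sigma\{\omega\in\Sigma:\ x+t\omega\in B(z_0,3\delta)\}\lesssim\frac{h\,\delta^{d-2}}{|\xi(x)-\xi(x')|+\delta|x-x'|}.
\end{equation}
Indeed, these $\omega$ lie in a cap of radius $O(\delta)$ about $\omega_x=(z_0-x)/|z_0-x|$. By the coarea formula, the density of $\omega\cdot e$ on this cap is at most a constant times
\[
\frac{\min\{|\omega\wedge e|,\delta\}^{d-2}}{|\omega\wedge e|}\lesssim\frac{\delta^{d-2}}{|\omega_x\wedge e|+\delta}.
\]
Since $|x-x'||\omega_x\wedge e|\approx|\omega_x-\omega_{x'}|\ge|\xi(x)-\xi(x')|$, the claim follows.

\begin{lemma}\label{lem:L2}
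Let $d\ge3$.

\textup{(i)} If $U\ge0$ is bounded and compactly supported, then
\[
\int(M_{[1/4,3]}f)^p\,U\lesssim\|f\|_p^p\,\sup_x\int\frac{U(x')}{|x-x'|}\,dx' .
\]

\textup{(ii)} Let $z_0$ and $\delta$ be as above, let $0<\rho\le\delta$, and let $U$ be a function on $\R^{d-1}$ with $0\le U\le\rho^{-d}$. Let $f$ be supported in $G\subset B(z_0,3\delta)$. If $M\one_G\le\lambda\delta^{d-1}$ on a set $H\subset\bB$, then
\[
\int_H(Mf)^p\,U(x^\circ)\,dx\lesssim\lambda^{p-2}\delta^{(d-1)(p-1)-1}\log(1/\rho)\,(\|U\|_1+\rho)\,\|f\|_p^p .
\]
One may always take $\lambda\approx1$.
\end{lemma}

\begin{proof}
We linearize. By interpolation with the $L^\infty$ bound it suffices to treat $p=2$. Replace each sphere by the normalized shell of thickness $h$ around it; at the end we let $h\to0$. The kernel of $TT^*$ is $O(|x-x'|^{-1})$ by \eqref{eq:int1}, so Schur's test gives (i).

For (ii) we apply \eqref{eq:int2} to the kernel of $T\one_GT^*$. Since $\partial\xi/\partial x_2\approx1$ on $\bB$,
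\[
\int_\bB\frac{U(x'^\circ)\,dx'}{|\xi(x)-\xi(x')|+\delta|x-x'|}
\lesssim\int_{|y|\le1/4}U(y)\log\frac1{\delta|x^\circ-y|}\,dy .
\]
The region $|x^\circ-y|\le\rho^{d+2}$ contributes $O(\rho)$, and the rest contributes $O(\|U\|_1\log\frac1\rho)$. Schur's test completes the proof.
\end{proof}

\subsection{Good weights}
We call $U\in A_1$ a \emph{good target weight} if $M$ is bounded on $L^p(U)$, and a \emph{good source weight} if $M$ is bounded on $L^p(U^{1-p})$. A locally integrable sum of good target weights with uniform constants is again good, with the same constants. The same is true for source weights, because a linearization $T$ has the same norm on $L^p(U^{1-p})$ as $T^*$ has on $L^{p'}(U)$.

\begin{lemma}\label{lem:good}
\textup{(i)} Let $d\ge2$, and let $\gamma>0$ be sufficiently small in terms of $p$ and $d$. For a cap $C$ on a sphere of radius one and $0<\rho\le\delta$, the function $1+(\delta/\max\{\dist(x,C),\rho\})^{\gamma}$ is a good source weight, uniformly in $C,\rho,\delta$.

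\textup{(ii)} Let $d\ge3$ and $0<\alpha<d-1$. For a line segment $\ell$ and $\rho>0$, the function $\max\{\dist(x,\ell),\rho\}^{-\alpha}$ is a good target weight, uniformly in $\ell,\rho$.
\end{lemma}

\begin{proof}
(i) Let $W\in A_p$, and let $\theta>0$ be small in terms of $p,p_1,p_2$. Apply H\"older's inequality on cubes of side $R$ and the rescaled $L^{p_1}\to L^{p_2}$ bound in \eqref{eq:known}. This shows that $M_{[R,2R]}$ is bounded on $L^p(W^\theta)$, uniformly in $R$. By Lemma \ref{lem:global}, $M$ is bounded on $L^p(W^{\theta/2})$. Now take $W=U^{1-p}$, where $U$ is the function in (i) with exponent $\frac12$ in place of $\gamma$. This $U$ belongs to $A_1$ uniformly.

(ii) Call the function $U$, and let $B$ be a ball of radius $R$. We have
\begin{equation}\label{eq:pot}
\sup_{x\in B}\int_B\frac{U(x')}{|x-x'|}\,dx'\lesssim R^{d-1}\inf_BU .
\end{equation}
Indeed, if $\dist(B,\ell)\ge R$ then $U$ is essentially constant on $B$. Otherwise $U\lesssim(R/\dist(\cdot,\ell))^\alpha\inf_BU$ on $B$, and we use that $\int_{B(x,r)}\dist(\cdot,\ell)^{-\alpha}\lesssim r^{d-\alpha}$ with $d-\alpha>1$. By \eqref{eq:pot}, $U\in A_1$. By \eqref{eq:pot} and Lemma \ref{lem:L2}(i), rescaled, $M_{[R,2R]}$ is bounded on $L^p(U)$ uniformly in $R$. The same holds for a slightly larger $\alpha$, so Lemma \ref{lem:global} applies.
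\end{proof}

\subsection{Gluing blocks}\label{sec:glue}
Suppose that for each large integer $k$ we are given a set $\bA_k\subset\{\frac34\le|z|\le\frac54\}$ and bounded functions $u_k,v_k\ge1$, with $u_k=1$ off $\bB$ and $v_k=1$ off $\bA_k$. We call these data \emph{blocks} if, uniformly in $k$,
\[
u_k-1+\tfrac1{\log k}\ \text{ is a good target weight,}\qquad
v_k-1+\tfrac1{\log k}\ \text{ is a good source weight.}
\]
Let $k_\nu=k_0^{2^\nu}$ for $\nu\ge1$, with $k_0$ large. For points $c_\nu$ at mutual distance at least $20$ put
\[
u=1+\sum_\nu\big(u_{k_\nu}(\cdot-c_\nu)-1\big),\qquad
v=1+\sum_\nu\big(v_{k_\nu}(\cdot-c_\nu)-1\big),\qquad w=uv^{1-p},
\]
and let $\bB^\nu=c_\nu+\bB$ and $\bA^\nu=c_\nu+\bA_{k_\nu}$.

\begin{lemma}\label{lem:glue}
We have $w\in A_p$. The points $c_\nu$ can be chosen so that
\[
\Big\|T-\sum_\nu\one_{\bB^\nu}T\one_{\bA^\nu}\Big\|\lesssim1
\]
for all linearizations $T$.
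\end{lemma}

\begin{proof}
Since $\sum1/\log k_\nu\le1$, the weights $u$ and $v$ are comparable to sums of good weights. So they are good, and in particular $w\in A_p$.

We have $w\le u$, with equality off $\bigcup\bA^\nu$. This controls $T$ on functions supported off $\bigcup\bA^\nu$. We also have $w=v^{1-p}$ off $\bigcup\bB^\nu$, which controls the part of $T$ from $\bigcup\bA^\nu$ to the complement of $\bigcup\bB^\nu$.

There remain the operators $\one_{\bB^\nu}T\one_{\bA^\mu}$ with $\mu\ne\nu$. They have norm $O(1)$ on $L^{p_0}$ for $2<p_0<p$, and norm $O(|c_\nu-c_\mu|^{1-d})$ on $L^\infty$. On each block $w$ is bounded above and below. So we can choose the $c_\nu$ inductively to make the norms on $L^p(w)$ at most $2^{-\mu-\nu}$.
\end{proof}

\subsection{Volumes of semialgebraic sets}

\begin{lemma}\label{lem:tame}
Let $\Omega,Y\subset\R^d$ be semialgebraic of complexity at most $D$, with $Y$ bounded. Then $\R$ is a union of $O_{d,D}(1)$ intervals on each of which $a\mapsto|\Omega\cap(Y+ae_d)|$ is monotone.
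\end{lemma}

\begin{proof}
The sets $\Omega\cap(Y+ae_d)$ form finitely many semialgebraic families, parametrized by $a$ and by the coefficients of the polynomials. Comte, Lion and Rolin \cite{CLR} proved that the volume in such a family, where finite, is a polynomial in globally subanalytic functions of the parameters and their logarithms. It is therefore definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. The monotonicity theorem and uniform finiteness \cite[Ch.~3]{Dries} give the assertion.
\end{proof}

\section{Examples of weights}\label{sec:examples}

Fix $\gamma$ as in Lemma \ref{lem:good}(i), with $2\gamma\le\frac1{p_1}-\frac1p$. In particular $\gamma\le\frac12$. Throughout, $k$ is a large integer.

\subsection{Blocks in dimensions $d\ge3$}\label{sec:blocks}
Let $L=\lfloor k^{\min\{1,(p-2)/3\}}\rfloor$. A \emph{source} is a pair of integers $y=(j,m)$ with
\[
1\le j\le k,\qquad m=3L\mu+\iota,\quad1\le\mu\le2kL,\quad0\le\iota\le L .
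\]
A \emph{target} is a pair of integers $i=(a,b)$ with
\[
b\in\{3L,6L,\dots,3L^2\},\qquad a=3L\mu-\iota,\quad1\le\mu\le kL,\quad0\le\iota\le L .
\]
A source or target is \emph{active} if $\iota=0$, and a \emph{decoy} otherwise. The sources with a given $j$ form a \emph{column}, and the targets with a given $b$ form a \emph{row}. There are at most $4k^4$ sources. The number of targets is
\[
N=kL^2(L+1)\le2\min\{k^4,k^{p-1}\}.
\]

Let $\Delta(i,y)=a+jb-m$, so that $|\Delta|\le7k^3$. We write $i\sim y$ if $\Delta(i,y)=0$. Reduction modulo $3L$ shows that this forces both $i$ and $y$ to be active. An active target is incident to exactly one source in each column. A source is incident to at most $L$ targets. Two distinct targets have at most one source in common, and conversely.

Fix $0<\kappa\le\frac14$. Let $\eta=k^{-B}$, with $B$ so large that
\begin{equation}\label{eq:eta}
k^5\eta^\gamma\le1,\qquad k^{p-1}(k^4\eta)^{p-2}\le1,\qquad k^{p+18}\eta\le1 .
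\end{equation}
Define $\delta,\Lambda,\Gamma,V$ by
\begin{equation}\label{eq:Gamma}
\delta=k^{-5}\eta^3,\qquad\Lambda=L^{\kappa-1},\qquad
\Gamma=\Lambda Nk^{1-p}=\delta^{(d-1)(p-1)-1}V^{p-1},
\end{equation}
and put
\[
r=(k^5V)^{-1/\gamma},\quad s=k^{-5}r,\quad h=\eta^2s,\quad\rho=\eta^3s=\delta r,\quad r_1=\eta s/\delta .
\]
We have $k^{1-p}\le\Gamma\le2\Lambda$ and $(d-1)(p-1)-1\ge p-1$. It follows that
\begin{equation}\label{eq:sizes}
V\ge(k\delta)^{-1},\qquad r\le\delta^2,\qquad r\le r_1\le\delta,\qquad\rho\ge k^{-C}.
\end{equation}
So we can fix $\varepsilon\in(0,1]$, independent of $k$, with $\rho^\varepsilon\ge L^{-\kappa/4}$. Let $\alpha=d-1-\varepsilon$.

We now place the sources and targets in $\R^d$. Let
\[
\omega_j=\frac{je_1+k^3e_d}{\sqrt{j^2+k^6}},\qquad o_y=sm\,e_d,\qquad x_i=s(k^3b\,e_1+a\,e_d).
\]
Then $|o_y|+|x_i|\lesssim r$, and $|\omega_j-\omega_{j'}|\gtrsim k^{-3}$ for $j\ne j'$. Moreover
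\begin{equation}\label{eq:incidence}
\omega_j\cdot(x_i-o_y)=s\,(1+j^2k^{-6})^{-1/2}\Delta(i,y).
\end{equation}
To each source we attach a cap $C_y$ and a \emph{zone} $Z_y$, and to each target a segment $\ell_i$ and a zone $X_i$:
\begin{align*}
C_y&=o_y+\{\omega\in S^{d-1}:|\omega-\omega_j|\le\delta\},&
Z_y&=\{z:\dist(z,C_y)\le h\},\\
\ell_i&=x_i+[-\tfrac18,\tfrac18]e_2,&
X_i&=\{x:|x^\circ-x_i|\le k^{-8}s,\ |x_2|\le r_1\}.
\end{align*}
Distinct caps are at distance $\gtrsim s$, and so are distinct segments. Hence the zones are disjoint. Let $\bA_k=\bigcup_jB(\omega_j,3\delta)$, and put
\[
\widetilde u_i=\frac{\one_\bB}{\max\{\dist(\cdot,\ell_i),\rho\}^{\alpha}},\qquad
\widetilde v_y=\Big(\frac{\delta}{\max\{\dist(\cdot,C_y),\rho\}}\Big)^\gamma\one_{\{\dist(\cdot,C_y)\le\delta\}}.
\]
With $c_k=(N\log k)^{-1}$, define the weights outside the zones by
\[
u_k=1+c_k\sum_i\widetilde u_i,\qquad v_k=1+k^{-5}\sum_y\widetilde v_y .
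\]
On $X_i$ let $u_k$ be the largest power of two not exceeding $c_k\widetilde u_i$. On $Z_y$ let $v_k$ be the largest power of two not exceeding $k^{-5}\widetilde v_y$.

The displayed formulas for $u_k$ and $v_k$ remain valid on the zones up to constant factors. Indeed, on $X_i$ we have $c_k\widetilde u_i\ge k^3$, and $\widetilde u_{i'}\lesssim k^{-8}\widetilde u_i$ for $i'\ne i$. On $Z_y$ we have $k^{-5}\widetilde v_y\ge\eta^\gamma V\ge k$, and $\widetilde v_{y'}\lesssim\eta^{2\gamma}\widetilde v_y$ for $y'\ne y$. By Lemma \ref{lem:good} we have therefore defined blocks in the sense of \S\ref{sec:glue}. By \eqref{eq:eta},
\begin{equation}\label{eq:vsize}
v_k\lesssim V\ \text{ everywhere},\qquad v_k\lesssim V/k\ \text{ off }\textstyle\bigcup_yZ_y .
\end{equation}

\subsection{Blocks in the plane}\label{sec:blocks2}
For $d=2$ we use different parameters. Let
\[
L=\lfloor k^{(p-2)/(4p-4)}\rfloor,\qquad\delta=(kL^2)^{-1},\qquad\lambda=k\delta=L^{-2},
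\]
and define $V$ and $r$ by
\begin{equation}\label{eq:Gamma2}
\delta^{p-2}\lambda^{p-1}V^{p-1}=L^{-1/2},\qquad V=k^{-2}(\delta/r)^\gamma .
\end{equation}
Then $V\ge1$ and $k^{-C}\le r\le\delta^2$. Fix $\varepsilon\in(0,1)$ with $r^\varepsilon\ge L^{-1/4}$, and let $\alpha=1-\varepsilon$.

Near the unit circle we use the coordinates $z=(1+r\delta Y)e^{i\delta X}$. For $1\le j\le k$ let
\[
\xi_j=\frac{jL}{kL+j},\qquad C_j=\{z:\ Y=0,\ |X-\xi_j|\le\delta\}.
\]
Note that $\xi_{j+1}-\xi_j\approx1/k$. Let $\bA_k$ be the closed $\delta^2$-neighborhood of $C=\bigcup_jC_j$, and put
\[
u_k=1+\frac{|x|^{-\alpha}\one_{\bB}}{\log k}\ \text{ for }|x|\ge r,\qquad
v_k=1+k^{-2}\Big(\frac{\delta^2}{\max\{\dist(\cdot,C),r\delta\}}\Big)^\gamma\one_{\bA_k}.
\]
For $|x|<r$ let $u_k$ keep its value on $|x|=r$.

By \cite{DV}, $M$ is bounded on $L^{p_0}(\R^2,|x|^{-\alpha})$ for every $p_0>2$. The same then holds for $\max\{|x|,r\}^{-\alpha}$, which is comparable to an average of translates of $|x|^{-\alpha}$. Together with Lemma \ref{lem:good}(i), this shows that we have again defined blocks.

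\section{Lower bounds}\label{sec:lower}

Let $w$ be obtained from the blocks of \S\ref{sec:examples} by Lemma \ref{lem:glue}. When we work in one block we translate it to the origin and omit the index $\nu$.

\subsection{The case $d\ge3$}
For a linearization $T$ let
\begin{equation}\label{eq:T1}
T_1=\sum_{i\sim y}\one_{X_i}T\one_{Z_y},\qquad T_0=\one_\bB T\one_{\bA_k}-T_1 .
\end{equation}
Both operators are positive.

\begin{lemma}\label{lem:lower}
If $T=A_1$ is the average over spheres of radius one, then $\|T_1\|^p\gtrsim L^{\kappa/2}$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of the $C_0\rho$-neighborhood of the $2k^2L$ active caps, where $C_0$ is a large constant. On this set $v_k\approx V$, so
\[
\|f\|^p\lesssim k^2L\,\delta^{d-1}\rho\,V^{1-p}.
\]
Let $i$ be active, and let $|x^\circ-x_i|\le\rho$ and $|x_2|\le r$. Suppose that $i\sim y=(j,m)$ and $|\omega-\omega_j|\le\delta/2$. By \eqref{eq:incidence},
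\[
|x+\omega-o_y|^2=1+2\omega\cdot(x-o_y)+O(r^2)=1+O(\rho+\delta r+r^2)=1+O(\rho).
\]
Also $|x-o_y|\lesssim r\le\delta^2$. Hence $x+\omega$ is within $O(\rho)$ of $C_y$. Summing over the $k$ columns gives $T_1f(x)\gtrsim k\delta^{d-1}$.

For each of the $kL^2$ active targets, these points $x$ form a set of $w$-measure $\approx c_k\rho^\varepsilon r$. By \eqref{eq:Gamma},
\[
\frac{\|T_1f\|^p}{\|f\|^p}\gtrsim\frac{Lk^{p-1}\Gamma\rho^\varepsilon}{N\log k}=\frac{L^\kappa\rho^\varepsilon}{\log k}\gtrsim L^{\kappa/2}.\qedhere
\]
\end{proof}

On the block we have $k^{-C}\le w\le k^C$. So the last quotient changes by a factor of at most $k^{2C(1-\theta)}$ when $w$ is replaced by $w^\theta$. It follows that $A_1$ is unbounded on $L^p(w^\theta)$ for all $\theta\le1$ sufficiently close to $1$.

\subsection{The case $d=2$}\label{sec:lower2}
For integers $1\le a\le kL$ and $1\le b\le L$ we have the identity
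\begin{equation}\label{eq:lines}
\frac a{kL}+(kLb-a)\,\delta\,\xi_j=\frac{a+jb}{kL+j}.
\end{equation}
The slopes $(kLb-a)\delta$ run through all multiples of $\delta$ in $[0,1)$. Let
\[
F=\bigcup_{j=1}^k\ \bigcup_{m=1}^{2kL}\Big\{z:\ |X-\xi_j|\le\delta,\ \Big|Y-\frac m{kL+j}\Big|\le C_0\delta\Big\}.
\]
Then $|F|\lesssim r\delta^2\lambda/L$, and $v_k\approx V$ on $F$.

Let $x\in[0,r]^2$ and $|t-1|\lesssim r$. For $|X|\le2$, the circle with center $x$ and radius $t$ is given by
\[
Y=\frac{t+x_1-1}{r\delta}+\frac{x_2}r\,X+O(\delta).
\]
Choose $(a,b)$ with slope within $\delta$ of $x_2/r$, and choose $t$ so that the constant term equals $a/(kL)$. By \eqref{eq:lines}, $F$ contains the $k$ arcs $|X-\xi_j|\le\delta$ of this circle. Thus $M\one_F\gtrsim\lambda\delta$ on $[0,r]^2$. By \eqref{eq:Gamma2},
\[
\frac{\|M\one_F\|^p}{\|\one_F\|^p}\gtrsim\frac{(\lambda\delta)^p\,r^{1+\varepsilon}/\log k}{r\delta^2\lambda L^{-1}V^{1-p}}\ge\frac{L^{1/4}}{\log k}.
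\]
As before, $M$ is unbounded on $L^p(w^\theta)$ for all $\theta\le1$ sufficiently close to $1$.

\section{Upper bounds}\label{sec:upper}

In \S\S\ref{sec:matrix}--\ref{sec:proofmain} we assume $d\ge3$ and use the blocks of \S\ref{sec:blocks}.

\subsection{Reduction to the incidence matrix}\label{sec:matrix}

\begin{proposition}\label{prop:cross}
For every linearization $T$, the operators in \eqref{eq:T1} satisfy
\[
\|T_0\|^p\lessapprox\Lambda,\qquad\|T_1\|^p\lessapprox L\Lambda .
\]
If $T_1'$ is the part of $T_1$ which involves only a given set of $O(k\log k)$ sources, or only a given set of $O(k\log k)$ targets, then $\|T_1'\|^p\lessapprox\Lambda$.
\end{proposition}

\begin{proof}
Let $f\ge0$ be supported in $\bA_k$, and let $f_j=f\one_{B(\omega_j,3\delta)}$. On $\bB$ we have $w(x)\lesssim U(x^\circ)$, where
\[
U(x^\circ)=1+c_k\sum_i\max\{|x^\circ-x_i|,\rho\}^{-\alpha}\quad(|x^\circ|\le\tfrac14),\qquad\|U\|_1\lesssim1 .
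\]
Lemma \ref{lem:L2}(ii), together with \eqref{eq:Gamma} and \eqref{eq:vsize}, gives
\begin{equation}\label{eq:basic}
\int_\bB(Mf_j)^pw\lessapprox\Gamma\|f_j\|^p .
\end{equation}
We always have $(Tf)^p\le k^{p-1}\sum_j(Mf_j)^p$. To estimate $T_0$ we split it into four parts. In the first three, \eqref{eq:basic} improves by a factor $k^{1-p}$. In the fourth, only one column contributes at each point.

\smallskip
\emph{1. Functions supported off the zones.} Here $v_k\lesssim V/k$, which gives the required factor. From now on let $f$ be supported in $\bigcup_yZ_y$.

\smallskip
\emph{2. Centers with $|x_2|>r_1$.} By \eqref{eq:int2} with $x'=o_y$, we have $M\one_{Z_y}(x)\lesssim h\delta^{d-2}/r_1=\eta\,\delta^{d-1}$. So Lemma \ref{lem:L2}(ii) applies with $\lambda\lesssim k^4\eta$, and this suffices by \eqref{eq:eta}.

\smallskip
\emph{3. Centers near a bisector.} For $x\in\bB$ and $z\in Z_y$, $y=(j,m)$, we have
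\[
|z-x|^2=1+|x|^2-2\omega_j\cdot(x-o_y)+O(h+\delta|x|).
\]
Suppose that $|x_2|\le r_1$, and that some sphere centered at $x$ meets both $Z_y$ and $Z_{y'}$, where $y'=(j',m')$. Then for every target $i$
\begin{equation}\label{eq:bisector}
|\omega_j\cdot(x^\circ-o_y)-\omega_{j'}\cdot(x^\circ-o_{y'})|\le C(\eta s+\delta|x^\circ-x_i|).
\end{equation}
Let $\Pi$ be the set of $x^\circ$ such that $|x^\circ-x_i|>k^{-8}s$ for all $i$, and such that for some pair $y,y'$ with $j\ne j'$ the inequality \eqref{eq:bisector} holds for all $i$. Recall that $|\omega_j-\omega_{j'}|\gtrsim k^{-3}$. So in the region $|x^\circ-x_i|\approx R\gtrsim k^{-8}s$ the set $\Pi$ is covered by $O(k^8)$ slabs of width $O(k^{11}\eta R)$. Summing over dyadic $R$ and averaging over $i$, we obtain $\|U\one_\Pi\|_1\lesssim k^{19}\eta$. We apply Lemma \ref{lem:L2}(ii) to $U\one_\Pi$, and this suffices by \eqref{eq:eta}.

\smallskip
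\emph{4. The remaining centers.} Let $|x_2|\le r_1$ and $x^\circ\notin\Pi$. If $x$ lies in no zone $X_i$, then each sphere centered at $x$ meets the zones of at most one column.

Now let $x\in X_i$, and let $y\ne y'$ be sources which are not incident to $i$. We claim that
\[
\big|(1+j^2k^{-6})^{-1/2}\Delta(i,y)-(1+j'^2k^{-6})^{-1/2}\Delta(i,y')\big|\gtrsim k^{-6}.
\]
If $\Delta(i,y)\ne\Delta(i,y')$, the left side is at least $1-7/k$. Otherwise the common value is a nonzero integer and $j\ne j'$, and the claim follows again. By \eqref{eq:incidence}, the left side of \eqref{eq:bisector} is then at least $ck^{-6}s-2k^{-8}s$, whereas the right side is $O(\eta s)$. So a sphere centered in $X_i$ meets at most one zone $Z_y$ with $i\not\sim y$.

In both cases $T_0f(x)\le\max_jMf_j(x)$, and \eqref{eq:basic} applies without loss. Altogether $\|T_0\|^p\lessapprox\Gamma\le2\Lambda$.

\smallskip
We turn to $T_1$. On $X_i$ we have $w\approx c_k\widetilde u_i$, so Lemma \ref{lem:L2}(ii) gives
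\[
\|\one_{X_i}T\one_{Z_y}\|^p\lessapprox\Gamma/N=\Lambda k^{1-p}.
\]
Since the zones are disjoint, $\|T_1\|^p\lessapprox\Lambda k^{1-p}\|I\|_{\ell^p\to\ell^p}^p$, where $I=(\one_{i\sim y})$ is the incidence matrix. The same holds for $T_1'$ and the corresponding submatrix $I'$.

The matrix $I$ has norm $k$ on $\ell^\infty$ and norm at most $L$ on $\ell^1$. Hence $\|I\|^p_{\ell^p\to\ell^p}\le Lk^{p-1}$. One of the two Gram matrices of $I'$ has size $O(k\log k)$, with diagonal entries at most $k$ and other entries at most $1$. Hence $\|I'\|^2_{\ell^2\to\ell^2}\lessapprox k$, and interpolation with $\ell^\infty$ gives $\|I'\|^p_{\ell^p\to\ell^p}\lessapprox k^{p-1}$.
\end{proof}

\subsection{The effect of the decoys}
Let $X$ and $Z$ be the unions of the zones of the active targets and the active sources, respectively. Then $T_1=\one_XT_1\one_Z$. Put $\epsilon_k=L^{-1/(2p)}$. Since $\Lambda\le L^{-3/4}$, a quantity which is $\lessapprox\Lambda^{1/p}$ is $O(\epsilon_k)$.

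\begin{lemma}\label{lem:decoy}
For every linearization $T$ and every $f\in\cF_D(w)$ with $\|f\|\le1$,
\[
\|T_1f\|+\|T_1^\dagger f^{p-1}\|_{L^{p'}(w)}\lesssim\epsilon_k .
\]
\end{lemma}

\begin{proof}
Write $f=\psi(w)\one_\Omega$, and fix a column. Its zones are translates of one another in the direction $e_d$, and so are the restrictions of $w$ to them. In each zone $w$ has $O(\log k)$ level sets, all semialgebraic of bounded complexity. Let $Y+sme_d$ be the level set in $Z_{(j,m)}$ for one value of $w$, and let $\Phi(m)=|\Omega\cap(Y+sme_d)|$ for real $m$.

By Lemma \ref{lem:tame}, all but $O(1)$ of the active values $m=3L\mu$ have the property that $\mu\ge2$ and $\Phi$ is monotone on $[m-3L,m+L]$. For such $m$,
\[
\Phi(m)\le\frac1L\sum_{\iota=1}^L\big(\Phi(m+\iota)+\Phi(m-3L+\iota)\big),
\]
and all terms on the right belong to decoys. We sum over these $m$, over the levels and over the columns. It follows that, apart from $O(k\log k)$ exceptional sources, the zones in $Z$ carry at most $2/L$ of the integral $\int f^pw$.

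The same argument applies to the $L\le k$ rows of targets. Apart from $O(k\log k)$ exceptional targets, the zones in $X$ carry at most $2/L$ of $\int f^pw$.

We use Proposition \ref{prop:cross} separately on the exceptional zones and on the others. This gives
\[
\|T_1f\|\lessapprox\Lambda^{1/p}+(L\Lambda)^{1/p}L^{-1/p},\qquad
\|T_1^\dagger f^{p-1}\|_{L^{p'}(w)}\lessapprox\Lambda^{1/p}+(L\Lambda)^{1/p}L^{-1/p'} .
\]
Since $p>2$, both bounds are $\lessapprox\Lambda^{1/p}$.
\end{proof}

The next lemma shows that the other parts of $T$ transport little mass into the active zones.

\begin{lemma}\label{lem:leak}
If the linearization $T$ uses only radii in $[\frac14,3]$, then
\[
\|\one_X(T-T_1)\|+\|(T-T_1)\one_Z\|\lesssim\epsilon_k .
\]
\end{lemma}

\begin{proof}
The other blocks are too far away to play a role. By Proposition \ref{prop:cross} it remains to consider $\one_XT\one_{\R^d\setminus\bA_k}$ and $\one_{\R^d\setminus\bB}T\one_Z$.

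Near the block we have $w\ge1$ off $\bA_k$. By \eqref{eq:pot},
\[
\sup_x\int_X\frac{w(x')}{|x-x'|}\,dx'\lesssim c_k\,kL^2\le\frac1L .
\]
So the first operator has norm $O(L^{-1/p})$, by Lemma \ref{lem:L2}(i).

Near the block we also have $w\le1$ off $\bB$. Moreover $|Z|\lesssim k^4h\le r$. By \eqref{eq:known} and H\"older's inequality, the second operator has norm
\[
\lesssim V^{1/p'}|Z|^{1/p_1-1/p}\lesssim Vr^{2\gamma}\le k^{-5}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\textup{(ii)} and \textup{(iii)}}\label{sec:proofmain}
By dilation we may assume that $1\in\cE$. We restore the index $\nu$ of the blocks and write $\epsilon_\nu=\epsilon_{k_\nu}$. Note that $\sum_\nu\epsilon_\nu^{\,c}<\infty$ for every $c>0$. By Lemma \ref{lem:glue} and Proposition \ref{prop:cross}, every linearization satisfies
\begin{equation}\label{eq:rest}
\Big\|T-\sum_\nu T_{1,\nu}\Big\|\lesssim1 .
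\end{equation}
Together with Lemma \ref{lem:decoy} this proves \eqref{eq:sawyer} on $\cF_D(w)$, even for the full operator $M$.

Let $\beta=\frac1{2(p-1)}$. We claim that $w$ passes the test of order $n$ on $\cF_D(w)$ provided that
\begin{equation}\label{eq:K}
K_\nu:=\sup_{T\in\fL(\cE)}\|T_{1,\nu}\|\lesssim\epsilon_\nu^{-\beta^n}.
\end{equation}
Let $T\in\fL(\cE)$. If $T$ uses no radius in $[\frac12,\frac32]$, then all $T_{1,\nu}$ vanish and $T$ is bounded by \eqref{eq:rest}. So we may assume that its radii lie in $[\frac14,3]$.

Let $f_0\in\cF_D(w)$ with $\|f_0\|=1$. Define $f_1,\dots,f_n$ by applying $T$ and $T^\sharp$ alternately, starting with either one. Put
\[
a_{l,\nu}=\|T_{1,\nu}f_l\|\qquad\text{or}\qquad a_{l,\nu}=\|T_{1,\nu}^\dagger f_l^{p-1}\|_{L^{p'}(w)},
\]
according as the next operator is $T$ or $T^\sharp$. We show by induction that
\[
\|f_l\|\lesssim1,\qquad a_{l,\nu}\lesssim\epsilon_\nu^{\beta^l}\qquad(0\le l\le n).
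\]
The case $l=0$ is Lemma \ref{lem:decoy}. Assume the bounds for some $l<n$. Then $\sum_\nu a_{l,\nu}\lesssim1$, so $\|f_{l+1}\|\lesssim1$ by \eqref{eq:rest} or its adjoint form.

If $f_{l+1}=Tf_l$, then Lemma \ref{lem:leak} gives $\|\one_{X^\nu}f_{l+1}\|\lesssim a_{l,\nu}+\epsilon_\nu$, and
\[
a_{l+1,\nu}\le K_\nu\|\one_{X^\nu}f_{l+1}\|^{p-1}.
\]
If $f_{l+1}=T^\sharp f_l$, then it gives $\|\one_{Z^\nu}f_{l+1}\|^{p-1}\lesssim a_{l,\nu}+\epsilon_\nu$, and
\[
a_{l+1,\nu}\le K_\nu\|\one_{Z^\nu}f_{l+1}\|.
\]
In both cases $a_{l+1,\nu}\lesssim K_\nu\epsilon_\nu^{2\beta^{l+1}}\lesssim\epsilon_\nu^{\beta^{l+1}}$. This proves the claim.

For (ii) we take $\kappa=\beta^n/4$. Proposition \ref{prop:cross} gives $K_\nu\lessapprox L^{\kappa/p}$, so \eqref{eq:K} holds, even for $\cE=(0,\infty)$. Unboundedness was shown in \S\ref{sec:lower}.

For (iii) we take $\kappa=\frac14$. By Lemma \ref{lem:lower} and Proposition \ref{prop:cross}, we have $L^{1/8}\lesssim K_\nu^p\lessapprox L^{1/4}$. Multiplying $c_{k_\nu}$ by a power of two multiplies $w$ on the target zones, and hence $K_\nu^p$, by the same factor. We choose this factor in $[1/k_\nu,1]$ so that $K_\nu\approx\log k_\nu$. We still have $c_k\widetilde u_i\ge k^2$ on $X_i$, so the modified data are blocks, and all the upper bounds above remain valid. Now \eqref{eq:K} holds for every $n$. Since $K_\nu\to\infty$, the operator $M_\cE$ is unbounded on $L^p(w)$. \qed

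\subsection{Proof of Theorem \ref{thm:plane}}
We use the blocks of \S\ref{sec:blocks2}. By \S\ref{sec:lower2} and Lemma \ref{lem:glue}, it suffices to prove in each block that
\begin{equation}\label{eq:planegoal}
\int_\bB M(v_k\one_{\Omega\cap\bA_k})^p\,u_k\lesssim\int_{\Omega\cap\bA_k}v_k .
\end{equation}
Choose $p_0>2$ so close to $2$ that $p-p_0\ge\frac{p-2}2$ and $\delta^{2-p_0}\le L^{1/4}$. Then $\delta^{p-p_0}\le\lambda^{p-1}$. For $h\le\delta^2$ let $G_h=\{z\in\Omega:\dist(z,C)\le h\}$. We claim that
\begin{equation}\label{eq:planeclaim}
\int_\bB(M\one_{G_h})^p\,u_k\lesssim\delta^{p-p_0}\lambda^{p-1}|G_h| .
\end{equation}

Let $\Omega_h=\{z\in\Omega:\ ||z|-1|\le h\}$ and $\Phi(X)=\int_0^\infty\one_{\Omega_h}(\varrho e^{i\delta X})\varrho\,d\varrho$. This is a semialgebraic function of $\tan\delta X$ of bounded complexity, so it has $O(1)$ intervals of monotonicity in $|X|\le2$. Call $j$ \emph{regular} if $3\le j\le k-2$ and $\Phi$ is monotone on $[\xi_{j-2},\xi_{j+2}]$. All but $O(1)$ indices are regular.

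Let $\Omega'$ be the part of $\Omega_h$ where $\xi_{j-1}+\xi_j\le2X\le\xi_j+\xi_{j+1}$ for some regular $j$. It is semialgebraic of bounded complexity. By monotonicity, the integral of $\Phi$ over such an interval is at most $C\lambda^{-1}$ times its integral over the two intervals $|X-\xi_{j\pm1}|\le\delta$. Therefore $|\Omega'|\lesssim\lambda^{-1}|G_h|$.

A circle centered in $\bB$ meets $\Omega'$ in $O(1)$ arcs. An arc of length $l$ meets the sectors $|X-\xi_j|\le3\delta$, which cover $G_h$, in a set of length $O(\lambda l+\delta^2)$. The irregular sectors contribute $O(\delta^2)$. Hence on $\bB$
\[
M\one_{G_h}\lesssim\lambda M\one_{\Omega'}+\delta^2,\qquad M\one_{\Omega'}\lesssim\delta .
\]
Distinguishing which term in the first bound is larger, we get
\[
(M\one_{G_h})^p\lesssim\lambda^p\delta^{p-p_0}(M\one_{\Omega'})^{p_0}+\delta^{2(p-p_0)}(M\one_{G_h})^{p_0}.
\]
Since $M$ is bounded on $L^{p_0}(u_k)$, and $u_k=1$ near the unit circle, \eqref{eq:planeclaim} follows.

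Finally, $v_k\one_{\Omega\cap\bA_k}\approx\one_{\Omega\cap\bA_k}+\sum_hV_h\one_{G_h}$, where $h$ runs over the $O(\log k)$ numbers $2^{-l}\delta^2\ge r\delta$, $l\ge0$, and $V_h=k^{-2}(\delta^2/h)^\gamma\le V$. The first term satisfies \eqref{eq:planegoal} because $M$ is bounded on $L^p(u_k)$. By \eqref{eq:planeclaim} and \eqref{eq:Gamma2}, the other terms contribute
\[
\lessapprox\delta^{p-p_0}\lambda^{p-1}V^{p-1}\sum_hV_h|G_h|\lesssim L^{-1/4}\int_{\Omega\cap\bA_k}v_k .
\]
This proves \eqref{eq:planegoal}. \qed

\subsection{Proof of Theorem \ref{thm:main}\textup{(i)}}
Here $d\ge2$. Let $T\in\fL(\cE)$ and $S=T^\sharp T$. The map $S$ preserves the order of nonnegative functions. Put $\varrho(f)=\|Tf\|/\|f\|$. By H\"older's inequality,
\begin{align*}
\|Tf\|^p&=\int f\,(Sf)^{p-1}w\le\|f\|\,\|Sf\|^{p-1},\\
\|Sf\|^p&=\int(TSf)(Tf)^{p-1}w\le\|TSf\|\,\|Tf\|^{p-1}.
\end{align*}
Thus $\|Sf\|\ge\varrho(f)^{p'}\|f\|$ and $\varrho(Sf)\ge\varrho(f)$, as long as the norms are finite and nonzero. Consequently
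\begin{equation}\label{eq:boyd}
\|S^mf\|\ge\varrho(f)^{mp'}\|f\| .
\end{equation}

Suppose that $w$ passes the test of order $2m$, where $m>p$ will be chosen below. By dilation we may assume that $T$ uses radii in $[1,2]$. Let $Q$ be a unit cube. After multiplying $w$ by a constant we have $w'(Q)=1$, and then $w(Q)\le[w]_{A_p}$. For $G\subset Q$ we have $\|S^m(w'\one_G)\|\le\|S^m(w'\one_Q)\|\lesssim1$. So \eqref{eq:boyd} gives
\[
\|T(w'\one_G)\|\lesssim w'(G)^{\frac1p-\frac1{mpp'}} .
\]
Let $\frac1q=\frac1p-\frac1m$. Integrating over the level sets of $g$, we obtain $\|T(w'g)\|\lesssim\|g\|_{L^q(w')}$ for $g$ supported in $Q$. Equivalently,
\[
\|w^{1/p}\,Tf\|_p\lesssim\|w^{\frac1p+\frac{p'-1}m}f\|_q\qquad\text{for $f$ supported in $Q$.}
\]
We interpolate with the $L^{p_1}\to L^p$ bound in \eqref{eq:known}, using \cite{SW}. For $0<\vartheta<1$ this yields
\[
\|w^{\vartheta/p}\,Tf\|_p\lesssim\|w^{\frac\vartheta p+\frac{\vartheta(p'-1)}m}f\|_{\tilde p},\qquad
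\frac1{\tilde p}-\frac1p=(1-\vartheta)\Big(\frac1{p_1}-\frac1p\Big)-\frac\vartheta m .
\]
Take $\vartheta=\sqrt\theta$, and choose $m$ so large that the last quantity is at least $\vartheta(p'-1)/m$. By H\"older's inequality and $w(Q)\lesssim1$, the right side is then $\lesssim\|w^{\vartheta/p}f\|_p$.

We sum over a grid of unit cubes. This shows that the operators in $\fL(\cE)$ are uniformly bounded on $L^p(w^\vartheta)$. By Lemma \ref{lem:global}, $M_\cE$ is bounded on $L^p(w^{\vartheta^2})=L^p(w^\theta)$. \qed

\end{document}
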